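\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\tRic}{\Ric^{\circ}}
\newcommand{\Hess}{\nabla^2}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}

\title[Failure of finite-energy rigidity]{Failure of Finite-Energy Rigidity for Quadratic Ricci Curvature Functionals in Dimensions $n\ge 6$}
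\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Catino--Mastrolia--Monticelli and Zhang, a complete finite-energy critical metric of $\int R^2\,dV$ in dimension $n\ge5$ has zero energy. We prove that in each dimension $n\ge6$ this fails for every other functional whose density is a nonnegative quadratic form in the Ricci tensor, including $\int|\Ric|^2\,dV$. It also fails for an open set of positive definite quadratic forms in the full curvature tensor. The counterexamples are asymptotically flat metrics of negative scalar curvature on $\R^2\times S^{n-2}$, with curvature $O(r^{3-n})$, and are found by a mountain pass argument. In the other direction, for $n\ge5$ we show that curvature decay $O(r^{2-n})$ forces the energy to vanish.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
For $\tau,\sigma\ge0$ we study the quadratic curvature functional
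\begin{equation}\label{functional}
 \cF_{\tau,\sigma}(g)=\int_M Q_g\,dV_g,
 \qquad
 Q_g=|\tRic_g|^2+\tau R_g^2+\sigma|W_g|^2 .
\end{equation}
Here $\tRic$ is the trace-free Ricci tensor, $R$ the scalar curvature and $W$ the Weyl tensor. Manifolds are connected and have no boundary. A metric is called critical if the first variation vanishes in every compactly supported direction, and the value of the functional is called its energy. Up to positive factors, the functionals whose density is a nonzero nonnegative quadratic form in the Ricci tensor are the $\cF_{\tau,0}$ together with
$$
 \mathcal S^2(g)=\int_MR_g^2\,dV_g ,
$$
which corresponds to $\tau=\infty$. For instance, $\cF_{1/n,0}=\int|\Ric|^2\,dV$.

The first variation of $Q\,dV$ in a conformal direction $2\eta g$ is
\begin{equation}\label{confvar}
 \bigl[(n-4)\eta Q-2(n-2)\langle\tRic,\Hess\eta\rangle-4(n-1)\tau R\,\Delta\eta\bigr]dV .
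\end{equation}
Since $\operatorname{div}\tRic=\frac{n-2}{2n}dR$, critical metrics satisfy
\begin{equation}\label{trace}
 c_*\Delta R=(n-4)Q,\qquad c_*=\frac{(n-2)^2}{n}+4(n-1)\tau>0 .
\end{equation}
So on a closed manifold of dimension $n\neq4$ they have zero energy. We say that a functional has \emph{finite-energy rigidity} in dimension $n$ if every complete $n$-dimensional critical metric of finite energy has zero energy.

Several results point towards rigidity when $n\ne4$. In dimension three, Anderson \cite{Anderson2001} proved that complete critical metrics of $\int|\Ric|^2\,dV$ with $R\ge0$ are flat. Catino--Mastrolia--Monticelli \cite{CMM2023} removed the sign condition and treated $\cF_{\tau,0}$ for all $\tau>0$. They later conjectured that $\mathcal S^2$ has finite-energy rigidity for all $n\ge5$ and proved this for $n\ge10$ \cite{CMM2026}. Zhang \cite{Zhang2026} settled the dimensions $5\le n\le9$. More recently, Catino--Mastrolia--Monticelli \cite{CMMexamples} gave a unified proof and constructed nontrivial complete critical metrics of $\mathcal S^2$, necessarily of infinite energy.

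Much less is known about the other functionals when $n\ge5$. It is remarked in \cite{CMM2023} that rigidity for $\cF_{\tau,0}$ cannot be expected without hypotheses on the full curvature tensor. For $\int|\Rm|^2\,dV$, which is a multiple of a functional \eqref{functional}, Euh and Park \cite{EuhPark} showed that a complete finite-energy critical metric is flat or has $R<0$ everywhere, leaving open whether the second case occurs. To our knowledge, no complete critical metric of finite positive energy was known for any of the functionals \eqref{functional} in any dimension $n\neq4$.

\subsection{Main results}
We construct such metrics in all dimensions $n\ge6$. Their full curvature tensor is bounded and square integrable.

\begin{theorem}\label{thm:main}
For each $n\ge6$ there is $\sigma_n>0$ with the following property. For every $\tau\ge0$ and every $\sigma\in[0,\sigma_n]$, the manifold $\R^2\times S^{n-2}$ carries a smooth complete critical metric $g$ of $\cF_{\tau,\sigma}$ with
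$$
 0<\cF_{\tau,\sigma}(g)<\infty .
$$
The metric is invariant under $O(2)\times O(n-1)$ and has $R_g<0$ everywhere. For some $L>0$, outside a compact set,
\begin{equation}\label{asymptotics}
 g=dr^2+r^2g_{S^{n-2}}+L^2d\theta^2+O(r^{5-n}),
 \qquad |\Rm_g|=O(r^{3-n}).
\end{equation}
\end{theorem}

When $\tau,\sigma>0$ the density $Q$ is comparable to $|\Rm|^2$, so rigidity can fail even for functionals that vanish only at flat metrics. The case $\sigma=0$, combined with \cite[Theorem~1.1]{Zhang2026} and the main theorem of \cite{CMM2026}, decides the rigidity question for the whole Ricci family when $n\ge6$.

\begin{corollary}\label{cor:class}
Let $n\ge6$, and let $\alpha,\beta\ge0$ be not both zero. The functional
$$
 \int_M\bigl(\alpha|\tRic|^2+\beta R^2\bigr)dV
$$
has finite-energy rigidity in dimension $n$ if and only if $\alpha=0$.
\end{corollary}

One more power of curvature decay restores rigidity, for all values of the parameters.

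\begin{theorem}\label{thm:rigid}
Let $n\ge5$ and $\tau,\sigma\ge0$. Let $(M^n,g)$ be a complete noncompact critical metric of $\cF_{\tau,\sigma}$ with $|\Rm|=O(r^{2-n})$, where $r$ is the distance from a point. Then $g$ is Ricci-flat, and it is flat if $\sigma>0$.
\end{theorem}

In particular, the dimension restriction in Theorem \ref{thm:main} is sharp among metrics with cubic curvature decay.

\begin{corollary}\label{cor:cubic}
Let $n\ge5$ and $\tau\ge0$. A complete noncompact critical metric of $\cF_{\tau,0}$ with $|\Rm|=O(r^{-3})$ that is not Ricci-flat exists if and only if $n\ge6$.
\end{corollary}

\subsection{Idea of the proof}
When $n\ne4$, rescaling tends to rule out critical points of positive energy, as in Price's Liouville theorem for Yang--Mills fields \cite{Price}. We avoid this by giving the end a length scale, namely a circle of fixed size. Consider
$$
 g=h(t)^2\bigl(dt^2+g_{S^{n-2}}\bigr)+f(t)^2d\theta^2,
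$$
where the circle closes up at $t=0$ and has radius $L$ at infinity. We seek a critical point of the scale-invariant quotient $\cF_{\tau,\sigma}(g)/L^{n-4}$.

This class contains the Ricci-flat Riemannian Schwarzschild metric \cite{Tangherlini}, and we show that it is surrounded by an energy barrier. On the other hand, inflating the circle outside a compact set costs energy $O(L)$. The quotient is then $O(L^{5-n})$, which tends to zero when $n\ge6$. This is a mountain pass geometry. Min-max methods have long been used to find non-minimal solutions in gauge theory; see Taubes \cite{Taubes}. For actions that also contain an Einstein--Hilbert term, solutions other than Schwarzschild with the same symmetry appear in the physics literature, where they are studied by perturbative and numerical methods \cite{FrolovShapiro,LPPS}.

The main difficulty is compactness. The problem is supercritical, and metrics of bounded energy do degenerate. We first use a divergence identity of Gauss--Bonnet type to bound $\int|\Rm|^2$ in terms of $\int|\tRic|^2$. We then split any metric in the class into a cap, a core and an almost flat end, in such a way that degeneration can occur only through a long core. Across a long core the size of the circle can be changed almost for free, and doing so lowers the quotient at a definite rate. Palais--Smale sequences at positive levels therefore have cores of bounded length.

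\subsection{Organization}
The variational problem is set up in Section~\ref{sec:reduction}, and the splitting into three regions is the subject of Section~\ref{sec:three}. Sections~\ref{sec:pass} and~\ref{sec:compact} contain the mountain pass geometry and the compactness argument. In Section~\ref{sec:regular} we show that critical points give smooth critical metrics and determine their decay. Theorems \ref{thm:main} and \ref{thm:rigid} are proved in Section~\ref{sec:proofs}.

\section{Reduction to a one-dimensional variational problem}\label{sec:reduction}

Until Section~\ref{sec:proofs} we assume $n\ge6$ and put
$$
 q=n-2,\qquad m=n-5\ge1,\qquad \nu=\frac{q-1}{2}.
$$
We write $X\simeq Y$ if $C^{-1}Y\le X\le CY$. In Sections~\ref{sec:reduction}--\ref{sec:pass} constants depend only on $n$.

Let $f,h$ be positive functions of $t\in(0,\infty)$, let $\theta\in\R/2\pi\mathbb Z$, and set
\begin{equation}\label{ansatz}
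 g=h^2(dt^2+g_{S^q})+f^2d\theta^2,
\end{equation}
$$
 a=\frac{f'}f,\qquad b=\frac{h'}h,\qquad \rho=fh^m,\qquad \omega=\sqrt{1+a^2+b^2}.
$$
The curvature operator of a doubly warped product is diagonal on the coordinate planes. These are of four types, $(t,\theta)$, $(t,S^q)$, $(\theta,S^q)$ and $(S^q,S^q)$, with multiplicities $1$, $q$, $q$ and $q\nu$. Their sectional curvatures are $h^{-2}k_i$, where
\begin{equation}\label{kdef}
 k_1=-a'-a^2+ab,\qquad k_2=-b',\qquad k_3=-ab,\qquad k_4=1-b^2 .
\end{equation}
It follows that
\begin{gather}
 a'=-a^2-k_1-k_3,\qquad f''=-(k_1+k_3)f,\qquad (fb)'=-(k_2+k_3)f,\label{basic}\\
 k_3'=a(k_2-k_3)+b(k_1+k_3),\qquad k_4'=2bk_2 .\label{bianchi}
\end{gather}
The eigenvalues of $h^2\Ric$ in the directions $t$, $\theta$ and $S^q$ are
\begin{equation}\label{ricci}
 k_1+qk_2,\qquad k_1+qk_3,\qquad k_2+k_3+(q-1)k_4 .
\end{equation}
Thus $Q_g=h^{-4}Q(k)$ and $|\tRic|^2=h^{-4}Z(k)$ for quadratic forms $Q\ge Z\ge0$ on $\R^4$, and
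\begin{equation}\label{einstein}
 Z(k)=0\quad\Longleftrightarrow\quad k_2=k_3\ \text{ and }\ k_1=(2-q)k_3+(q-1)k_4 .
\end{equation}
Integrals without limits are taken over $(0,\infty)$ with respect to $dt$. Define
$$
 E=\int\rho\,Q(k),\qquad \cZ=\int\rho\,Z(k),\qquad \cE=\int\rho\,|k|^2 .
$$
Then $\cF_{\tau,\sigma}(g)=2\pi\Vol(S^q)E$.

The Schwarzschild metric is given by
$$
 f_0=\nu^{-1}\tanh\nu t,\qquad h_0=(\cosh\nu t)^{1/\nu},\qquad
 k^0=(\cosh\nu t)^{-2}(q\nu,-\nu,-\nu,1).
$$
The index $0$ always refers to this metric. Note that $\rho_0\simeq\min\{t,1\}e^{mt}$ and $\omega_0\simeq1+1/t$. Let $\cH$ be the Hilbert space of maps $z=(x,y)\in H^2_{\rm loc}((0,\infty);\R^2)$ with $z(0^+)=0$ and
$$
 \|z\|^2=\int\rho_0\bigl(|z''|^2+\omega_0^2|z'|^2\bigr)<\infty .
$$
The function $e^{mt}|z'|^2$ has total variation at most $C\|z\|^2$ and is integrable against $1+1/t$. Hence
\begin{equation}\label{pointwise}
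 |z'|\le C\|z\|e^{-mt/2},\qquad e^{mt/2}z'\to0\quad\text{as }t\to0\text{ and as }t\to\infty .
\end{equation}
In particular $\sup|z|\le C\|z\|$, and $z(\infty)$ exists. To $z\in\cH$ we associate the metric \eqref{ansatz} with
$$
 f=f_0e^x,\qquad h=h_0e^y .
$$
It satisfies $f(0)=0$, $f'(0)=h(0)=1$ and $b(0)=0$. Our functional is
\begin{equation}\label{Fdef}
 F(z)=\ell^{-m-1}E,\qquad \ell=e^{x(\infty)}=\nu f(\infty).
\end{equation}

By \eqref{kdef},
\begin{equation}\label{ksplit}
 k=k^0+Dz+N(z',z'),
\end{equation}
where $D:\cH\to L^2(\rho_0dt)$ is bounded and linear, and $N$ is a symmetric bilinear map with constant coefficients. By \eqref{pointwise}, $z\mapsto z'$ is bounded from $\cH$ to $L^4(\rho_0dt)$. Since $\rho=\rho_0e^{x+my}$, the functional $F$ is smooth on $\cH$. Write $P_i=\partial Q/\partial k_i$. For $v=(\xi,\zeta)\in\cH$ we have
\begin{equation}\label{dF}
 \ell^{m+1}dF(z)v=\int\rho\Bigl[\bigl(\xi+m\zeta-(m+1)\xi(\infty)\bigr)Q+\sum_iP_i\,\delta k_i\Bigr],
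\end{equation}
where
\begin{equation}\label{dk}
 \delta k=-\bigl(\xi''+(2a-b)\xi'-a\zeta',\ \ \zeta'',\ \ b\xi'+a\zeta',\ \ 2b\zeta'\bigr).
\end{equation}

Within this class, the trace-free Ricci tensor controls the whole curvature.

\begin{lemma}[Coercivity]\label{lem:coercive}
For every $z\in\cH$ one has $\cE\le C(1+\cZ)$ and $\cE>0$.
\end{lemma}

\begin{proof}
From \eqref{basic}, \eqref{bianchi} and $\rho'=(a+mb)\rho$,
$$
 (\rho ak_4)'=-\rho\,S(k),\qquad S(k)=k_1k_4+2k_2k_3+(q-2)k_3k_4 .
$$
By \eqref{pointwise}, $\rho ak_4=f'h^m(1-b^2)$ tends to $1$ at $0$ and to $0$ at $\infty$. So $\int\rho S(k)=1$, and $\cE>0$. By \eqref{einstein}, the null space of $Z$ consists of the vectors
$$
 k=\alpha(1,1,1,1)+\beta(q\nu,-\nu,-\nu,1),
$$
and for these $S(k)=(q+1)(\alpha^2+\nu\beta^2)$. Since $S$ is positive definite on this null space, $S+CZ$ is positive definite on $\R^4$ for large $C$. Multiplying by $\rho$ and integrating gives the upper bound.
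\end{proof}

\section{A three-region lemma}\label{sec:three}

The natural length element for our problem is $\omega\,dt$. An order one change of the metric over a unit of this length costs energy of order
$$
 w=\rho\,\omega^3 .
$$
The next lemma says that $w$ can be large compared with $\cE$ only near the two ends of $(0,\infty)$.

\begin{lemma}[Three-region lemma]\label{lem:three}
There is $A=A(n)$ such that for all $z\in\cH$ and $K\ge A\cE$ there are $0<t_1\le t_2<\infty$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On $(0,t_1]$ one has $a\ge\omega/2$, $f'\simeq1$ and $h\simeq1$. Moreover $t_1\simeq K^{-1/2}$.
\item On $[t_1,t_2]$ one has $w\le2K$.
\item On $[t_2,\infty)$ one has $\omega\le2$ and $|a|+|b-1|\le C|k|$. Moreover
$$
 \int_{t_2}^\infty\bigl(|a|+|b-1|\bigr)dt\le C(\cE/K)^{1/2}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=(a,b,1)/\omega$, a point of the closed upper unit hemisphere. By \eqref{basic},
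\begin{equation}\label{omegaprime}
 \bigl|\omega'+p_1^3\omega^2\bigr|\le C|k| ,
\end{equation}
and therefore
\begin{equation}\label{wprime}
 |w'-\gamma(p)\,\omega w|\le C\rho\omega^2|k|,\qquad \gamma(p)=p_1+mp_2-3p_1^3 .
\end{equation}
Consider
$$
 \Psi=\frac{\rho(k_3^2+k_4^2)}{\omega}=w\,\Theta(p),\qquad \Theta(p)=p_1^2p_2^2+(p_3^2-p_2^2)^2 .
$$
Using \eqref{bianchi}, \eqref{omegaprime} and $|k_3|,|k_4|\le\omega^2$, we get $|\Psi'|\le C\rho|k|^2$. As $\Psi$ is integrable on $(0,\infty)$, it follows that
\begin{equation}\label{Theta}
 w\,\Theta(p)\le C\cE .
\end{equation}

The zeros of $\Theta$ on the closed hemisphere are $(\pm1,0,0)$ and $(0,\pm1,1)/\sqrt2$. There $\gamma$ equals $\mp2$ and $\pm m/\sqrt2$ respectively. Choose disjoint connected open neighbourhoods of the four points on which $|\gamma|\ge1/2$. We also require $p_1\ge1/2$ on the neighbourhood $O_1$ of $(1,0,0)$, and $p_2,p_3\ge1/2$ on the neighbourhood $O_2$ of $(0,1,1)/\sqrt2$. If $A$ is large, \eqref{Theta} shows that $p$ stays in one of the four neighbourhoods on each component of $\{w>K\}$. Let $\epsilon=\pm1$ be the sign of $\gamma(p)$ on such a component. Since $\omega w=\rho\omega^4$, \eqref{wprime} and Young's inequality give there
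\begin{equation}\label{monotone}
 \epsilon w'\ge\tfrac14\omega w-C_1\rho|k|^2 .
\end{equation}
We take $A\ge2C_1$.

As $t\to0$ we have $w\to\infty$ and $p\to(1,0,0)$. As $t\to\infty$ we have $w\to\infty$ and $p\to(0,1,1)/\sqrt2$. So $\{w>K\}$ has two distinct components $I_1=(0,t_1)$ and $I_2=(t_2,\infty)$, with $p\in O_i$ on $I_i$ and $w(t_i)=K$. Any other component has $w=K$ at both endpoints, and \eqref{monotone} gives $w\le K+C_1\cE\le2K$ on it. This proves (ii).

On $I_i$ put $s(t)=\bigl|\int_{t_i}^t\omega\bigr|$. We have $\epsilon=-1$ on $I_1$ and $\epsilon=1$ on $I_2$. Integrating the derivative of $e^{-s/4}w$ with the help of \eqref{monotone} gives $w\ge\frac12Ke^{s/4}$. Hence
\begin{equation}\label{L1}
 \int_{I_i}\frac{|k|}\omega\le\cE^{1/2}\Bigl(\int_{I_i}\frac\omega w\Bigr)^{1/2}\le C(\cE/K)^{1/2}.
\end{equation}
On $I_2$ we have $\omega\le2$ and $b\ge1/2$. So $|a|\le2|k_3|$ and $|b-1|\le|k_4|$, and (iii) follows. On $I_1$ we have $a\ge\omega/2$ and
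$$
 (\log f')'=-\frac{k_1+k_3}a,\qquad(\log h)'=-\frac{k_3}a .
$$
By \eqref{L1} and $f'(0)=h(0)=1$, we get $f'\simeq1$ and $h\simeq1$. Then $f\simeq t$, $\omega\simeq a\simeq1/t$ and $w\simeq t^{-2}$ on $I_1$. Since $w(t_1)=K$, this proves (i).
\end{proof}

\section{Stability of the Schwarzschild metric and the mountain pass}\label{sec:pass}

Quantities attached to a sequence $z_j$ carry the index $j$, except that we write $k^j$ for the curvature vector.

\begin{lemma}[Stability]\label{lem:stability}
Let $z_j\in\cH$ satisfy $\cZ_j\to0$. Assume either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sup|z_j|\le1$ for all $j$, or
\item $\int_M\max\{R_{g_j},0\}^2\,dV_{g_j}\to0$.
\end{enumerate}
Then $\sup|z_j|\to0$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence. We may assume $\cZ_j\le1$, so that $\cE_j\le C_0$ by Lemma \ref{lem:coercive}. Lemma \ref{lem:three} with $K=AC_0$ gives $t_*>0$, independent of $j$, such that $f_j'\simeq1$ and $h_j\simeq1$ on $(0,t_*]$. Integrating the last two equations in \eqref{basic} and applying the Cauchy--Schwarz inequality, we obtain
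\begin{equation}\label{neartip}
 |f_j'-1|\le Ct,\qquad|b_j|\le C,\qquad\text{and hence}\quad|z_j|\le Ct\qquad\text{on }(0,t_*].
\end{equation}
The $z_j$ are bounded in $H^2_{\rm loc}((0,t_*])$. A subsequence converges weakly there, and also in $C^1_{\rm loc}$, to a limit with $Z(k)=0$. By \eqref{einstein} the limit solves
\begin{equation}\label{planar}
 a'=-a^2-mab-(q-1)(1-b^2),\qquad b'=ab .
\end{equation}
Extend it to its maximal interval $(0,T)$, and let $g$ be the corresponding metric. The pairs $(a_j,b_j)$ solve \eqref{planar} up to an error bounded by $CZ(k^j)^{1/2}$. This error tends to zero in $L^2$ on intervals where the $\rho_j$ are bounded below. By Gronwall's inequality, $(f_j,h_j)\to(f,h)$ in $C^1_{\rm loc}(0,T)$, and weakly in $H^2_{\rm loc}$. In particular
\begin{equation}\label{finite}
 \int_0^T\rho|k|^2\,dt\le C_0 .
\end{equation}

By Schur's lemma $\Ric_g=\Lambda g$ with $\Lambda$ constant. From $b'=ab$ we get $b=cf$ for a constant $c$, so $k_3=-cf'$. Letting $t\to0$ in the third eigenvalue in \eqref{ricci}, and rewriting the second, we find
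\begin{equation}\label{birkhoff}
 2c=q-1-\Lambda,\qquad(h^{q-1}f')'=-\Lambda fh^{q+1}.
\end{equation}
In case (b) we have $\Lambda\le0$, and then \eqref{birkhoff} shows that $f$ and $h$ increase. So in both cases $f$ and $h$ have positive lower bounds on $[t_*,T)$.

We claim that $g$ has infinite volume. If $\int_0^Tfh^{q+1}dt<\infty$, then $T<\infty$, and $f'$ is bounded by \eqref{birkhoff}. Hence $a=f'/f$ and $b=cf$ are bounded near $T$, which contradicts the maximality of $T$. The claim and \eqref{finite} force $\Lambda=0$. Then $c=\nu$ and $b'=\nu(1-b^2)$, with $b(0)=0$. Thus $(f,h)=(f_0,h_0)$ and $T=\infty$. In view of \eqref{neartip}, $z_j\to0$ uniformly on bounded intervals.

Now let $K\ge AC_0$ be arbitrary. Choose $t^*$ at which $w_0>2K$ and $a_0<\omega_0/2$. For large $j$ the same inequalities hold for $z_j$. So $t^*$ lies in the third region of Lemma \ref{lem:three}, both for $z_j$ and for $0$. Hence $\int_{t^*}^\infty|z_j'|\le CK^{-1/2}$, and $\limsup_j\sup|z_j|\le CK^{-1/2}$. Let $K\to\infty$.
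\end{proof}

By case (a) of the lemma,
$$
 c_0=\inf\bigl\{\ell^{-m-1}\cZ:\ z\in\cH,\ \sup|z|=1\bigr\}>0 .
$$
The Schwarzschild metric is Ricci-flat, so $F(0)$ is $\sigma$ times a dimensional constant. We fix $\sigma_n>0$ so that $F(0)\le c_0/2$ for $\sigma\le\sigma_n$. From now on we assume $0\le\sigma\le\sigma_n$.

To measure derivatives we use a norm adapted to the metric: for $z,v\in\cH$ put
$$
 \|v\|_z=\sup|v|+\sup\frac{|v'|}\omega+\Bigl(\ell^{-m-1}\int\rho\bigl(|v''|^2+\omega^2|v'|^2\bigr)\Bigr)^{1/2},
$$
where $\rho,\omega,\ell$ are those of $z$. The dual norm is denoted in the same way. By \eqref{pointwise}, $\log\rho$, $\log\omega$ and $\log\ell$ are Lipschitz functions of $z\in\cH$ in the supremum norm. Hence these norms define a Finsler structure on $\cH$, and they are uniformly equivalent to $\|\cdot\|$ when $z$ ranges in a bounded set.

\begin{proposition}\label{prop:PS}
For every $\tau\ge0$ there are $c\in[c_0,C(1+\tau)]$ and $z_j\in\cH$ such that
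$$
 F(z_j)\to c,\qquad\|dF(z_j)\|_{z_j}\to0 .
$$
\end{proposition}

\begin{proof}
Let $\chi:(0,\infty)\to[0,1]$ be smooth, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. For $\lambda\ge0$ put $\psi=1+\lambda\chi^4$ and $z_\lambda=(\log\psi,0)$. Outside $[1,2]$ we have $k=k^0$ and $\rho\le(1+\lambda)\rho_0$. On $[1,2]$ we have $|\psi'|+|\psi''|\le C\lambda\chi^2$, so
$$
 \rho|k|^2\le C\Bigl(\psi+\frac{(\psi')^2+(\psi'')^2}\psi\Bigr)\le C(1+\lambda).
$$
Since $\ell=1+\lambda$,
\begin{equation}\label{path}
 F(z_\lambda)\le C(1+\tau)(1+\lambda)^{-m}.
\end{equation}
Fix $\lambda$ so large that $F(z_\lambda)\le c_0/2$ and $\sup|z_\lambda|>1$. Let $c$ be the infimum, over all continuous paths in $\cH$ from $0$ to $z_\lambda$, of the maximum of $F$ along the path. Every such path meets $\{\sup|z|=1\}$, so $c\ge c_0$. By \eqref{path}, $c\le C(1+\tau)$.

The Finsler structure is complete. Indeed, along a curve with velocity $v$ the derivatives of $\log\rho$, $\log\omega$ and $\log\ell$ are bounded by $C\|v\|_z$. So on each Finsler ball the norms $\|\cdot\|_z$ are uniformly equivalent to $\|\cdot\|$, and Finsler Cauchy sequences converge.

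On a complete connected Finsler manifold, a $C^1$ functional whose min-max value $c$ over paths exceeds its values at the two endpoints has a sequence along which the functional tends to $c$ and the Finsler norm of its differential tends to zero \cite[Theorem~3.2]{Ghoussoub}. This gives the $z_j$.
\end{proof}

\section{Compactness of Palais--Smale sequences}\label{sec:compact}

We let $\tau$ vary along the sequence, because the case $\tau=0$ will be reached as a limit. Constants may now depend on the sequence, but not on $j$.

\begin{proposition}\label{prop:compact}
Let $\tau_j\ge0$ converge to $\tau$, and let $F_j$ and $F$ be the corresponding functionals. Suppose that
$$
 F_j(z_j)\to c>0,\qquad\|dF_j(z_j)\|_{z_j}\to0 .
$$
If $\tau=0$, suppose also that $R_{g_j}\le0$. Then $F$ has a critical point $z\in\cH$ with $F(z)=c$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\ell_j$ is bounded below.} If $\ell_j\to0$ along a subsequence, then $E_j\to0$ by \eqref{Fdef}. Case (b) of Lemma \ref{lem:stability} then gives $\ell_j\to1$, a contradiction. By Lemma \ref{lem:coercive} it follows that $\cE_j\le C_2\ell_j^{m+1}$. We apply Lemma \ref{lem:three} with
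$$
 K_j=AC_2\,\ell_j^{m+1},
$$
and omit the index $j$ in the next two steps.

\emph{Step 2: the length $T=\int_{t_1}^{t_2}\omega\,dt$ of the core is bounded.} Assume $T\ge1$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$
 \xi(t)=\chi\Bigl(\frac1T\int_{t_1}^t\omega\Bigr),\qquad v=(\xi,0)\in\cH .
$$
Then $\xi'$ is supported in $[t_1,t_2]$, and by \eqref{omegaprime},
$$
 |\xi'|\le\frac{C\omega}T,\qquad|\xi''|\le\frac{C(\omega^2+|k|)}T .
$$
Since $\int_{t_1}^{t_2}\rho\omega^4=\int_{t_1}^{t_2}w\omega\le2KT$, we get
$$
 \int\rho\bigl(|\xi''|^2+\omega^2|\xi'|^2\bigr)\le\frac{C(KT+\cE)}{T^2}\le\frac{CK}T .
$$
In particular $\|v\|_z\le C$. By \eqref{dk}, $|\delta k|\le C(|\xi''|+\omega|\xi'|)$. As $\xi\le1=\xi(\infty)$, formula \eqref{dF} yields
$$
 dF_j(z)v\le-mF_j(z)+C\ell^{-m-1}\cE^{1/2}(K/T)^{1/2}\le-mF_j(z)+CT^{-1/2}.
$$
The left side tends to zero, while $mF_j(z)\to mc>0$. So $T$ is bounded.

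\emph{Step 3: the sequence is bounded in $\cH$.} Since $1,|a|,|b|\le\omega$, the length $t_2-t_1$ and the oscillations of $\log f$ and $\log h$ on $[t_1,t_2]$ are at most $T$. By Lemma \ref{lem:three},
$$
 \ell\simeq f(t_2)\simeq f(t_1)\simeq t_1\simeq\ell^{-(m+1)/2}.
$$
Hence $\ell$, $K$, $t_1$ and $t_2$ are all comparable to $1$, and $\cE\le C$. The same lemma now gives $f\simeq f_0$ and $h\simeq h_0$ on $(0,\infty)$. So $\rho\simeq\rho_0$ and $\int\rho_0|k|^2\le C$.

Recall that $z'=(a-a_0,b-b_0)$. On $[t_1,t_2]$ the bound $w\le2K$ gives $\omega\le C$, so $|a'|+|b'|\le C(1+|k|)$. On $[t_2,\infty)$ we have $|a|+|b-1|+|a'|+|b'|\le C|k|$. The functions $a_0$, $b_0-1$ and their derivatives are $O(e^{-(m+2)t})$ on $[t_1,\infty)$. So the contribution of $[t_1,\infty)$ to $\|z\|^2$ is bounded.

On $(0,t_1]$ we have $\rho_0\simeq t$ and $\omega_0\simeq a\simeq1/t$. Thus $|b'|+|b|/t\le C|k|$, which bounds the contribution of $y$. For $x$, put $\beta=f''/f-f_0''/f_0$. By \eqref{basic}, $\int_0^{t_1}t\beta^2dt\le C$. Also
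$$
 (ff_0x')'=ff_0\beta,\qquad x''=\beta-(a+a_0)x' .
$$
The first equation gives
$$
 t^{-1/2}|x'(t)|\le Ct^{-5/2}\int_0^ts^2|\beta|\,ds\le\frac Ct\int_0^ts^{1/2}|\beta|\,ds .
$$
Hardy's inequality bounds $\int_0^{t_1}t^{-1}|x'|^2dt$. The second equation then bounds $\int_0^{t_1}t|x''|^2dt$.

\emph{Step 4: passage to the limit.} On bounded subsets of $\cH$ we have $F_j-F\to0$ in $C^1$. So $F(z_j)\to c$ and $dF(z_j)\to0$ in $\cH^*$. Pass to a subsequence with $z_j\rightharpoonup z$. Then $z_j'\to z'$ pointwise. By \eqref{pointwise} and dominated convergence, $z_j\to z$ uniformly and $z_j'\to z'$ in $L^4(\rho_0dt)$. Hence $\ell_j\to\ell$, $\rho_j/\rho\to1$ uniformly, and $k^j\rightharpoonup k$ in $L^2(\rho_0dt)$.

Apply \eqref{dF} at $z_j$ with $v=z_j-z$. The first term tends to zero. By \eqref{ksplit}, $\delta k=k^j-k+o(1)$ in $L^2(\rho_0dt)$. Writing $Q(\cdot,\cdot)$ for the bilinear form of $Q$, we obtain $\int\rho\,Q(k^j,k^j-k)\to0$. Weak convergence then gives
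$$
 \int\rho\,Q(k^j-k)\to0 .
$$
Since $Q\ge0$, it follows that $Q(k^j)\to Q(k)$ in $L^1(\rho_0dt)$, and so $F(z)=c$. For fixed $v$ we can now pass to the limit in \eqref{dF}, because $P_i(k^j)$ converges weakly and $\delta k$ converges strongly in $L^2(\rho_0dt)$. Thus $dF(z)=0$.
\end{proof}

\section{Regularity and decay of critical points}\label{sec:regular}

\begin{proposition}\label{prop:regular}
Let $z\in\cH$ be a critical point of $F$ with $F(z)>0$. Then \eqref{ansatz} extends to a smooth complete critical metric of $\cF_{\tau,\sigma}$ on $\R^2\times S^q$. It satisfies \eqref{asymptotics} and has $R<0$.
\end{proposition}

\begin{proof}
Let $Q_{ij}=\partial^2Q/\partial k_i\partial k_j$. By \eqref{einstein} and $Q\ge Z$, the matrix $B=(Q_{ij})_{i,j\le2}$ is positive definite.

\emph{Step 1: the equations for $t>0$.} Put $J(t)=\int_t^\infty\rho Q$. In \eqref{dF} take $v$ with $v'\in C_c^\infty(0,\infty)$, and use $\int\rho Qv=\int Jv'$. We obtain, in the sense of distributions,
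\begin{align}
 \pi_1&:=(\rho P_1)'-\rho\bigl((2a-b)P_1+bP_3\bigr)=(m+1)E-J,\label{EL1}\\
 \pi_2&:=(\rho P_2)'-\rho\bigl(a(P_3-P_1)+2bP_4\bigr)=-mJ.\label{EL2}
\end{align}
Since $B$ is invertible, $k_1$ and $k_2$ are linear functions of $P_1,P_2,k_3,k_4$. So if $a,b\in H^s_{\rm loc}$ for an integer $s\ge1$, these equations give $k_1,k_2\in H^s_{\rm loc}$, and hence $a,b\in H^{s+1}_{\rm loc}$. Thus $z$ is smooth on $(0,\infty)$.

The density $\mathcal L=\rho Q$ is an autonomous second-order Lagrangian in $(\log f,\log h)$. It satisfies $\mathcal L_{a'}=-\rho P_1$ and $\pi_1=\mathcal L_a-(\mathcal L_{a'})'$, and similarly for $b$. Moreover $\pi_1'=\mathcal L$ and $\pi_2'=m\mathcal L$. Therefore the Hamiltonian
$$
 H=a\pi_1+b\pi_2-\rho(a'P_1+b'P_2+Q)
$$
is constant. As $t\to\infty$ its first two terms tend to zero, and its last term is integrable on $[1,\infty)$. Hence
\begin{equation}\label{H0}
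 H=0 .
\end{equation}
If $dt$ is replaced by $(1+\varepsilon\chi)dt$ in \eqref{ansatz}, with $\chi\in C_c^\infty(0,\infty)$, then $\delta a=-\chi a$ and $\delta a'=-2\chi a'-\chi'a$, and similarly for $b$. Integrating by parts, the first variation of $E$ is $-\int\chi H=0$. So $g$ is critical under compactly supported variations, depending on $t$, of each of the coefficients of $dt^2$, $d\theta^2$ and $g_{S^q}$. The Euler--Lagrange tensor of $\cF_{\tau,\sigma}$ is invariant under the isometry group $O(2)\times O(q+1)$, so it is itself of this form. Hence it vanishes for $t>0$.

\emph{Step 2: smoothness at $t=0$.} The form $Q$ is symmetric in $k_2$ and $k_3$. Put $\kappa=Q_{22}-Q_{23}$ and $\widetilde P=P_2+\kappa k_3$. Then $P_2-P_3=\kappa(k_2-k_3)$ and
\begin{equation}\label{invert}
 \begin{pmatrix}P_1\\ \widetilde P\end{pmatrix}
 =B\begin{pmatrix}k_1\\k_2+k_3\end{pmatrix}+k_4\begin{pmatrix}Q_{14}\\Q_{24}\end{pmatrix}.
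\end{equation}
Set $Y=aP_1+\pi_1/\rho$. Equations \eqref{EL1}, \eqref{EL2}, \eqref{bianchi} and \eqref{H0} give
\begin{align*}
 P_1'&=Y+b\bigl(P_3-(m+1)P_1\bigr),\\
 \widetilde P'&=-Y+b\bigl(2P_4-mP_2+\kappa(k_1+k_3)\bigr)+\frac{m+1}\rho\int_0^t\rho Q,\\
 aY&=Q-(k_1+k_3)P_1-k_2P_2+mJb/\rho .
\end{align*}
We work near $t=0$, where $\phi=f'$ and $h$ are close to $1$. Use the variable $u=\int_0^tf$, denote $d/du$ by a dot, and write $\langle G\rangle(u)=\int_0^1G(su)\,ds$. This averaging preserves each class $C^i[0,u_0]$. We have
$$
 f^2=2u\langle\phi\rangle,\qquad\frac1a=\frac f\phi,\qquad b=-\frac{fk_3}\phi .
$$
The three equations above therefore become
\begin{equation}\label{fuchs1}
 \dot P_1=G_1,\qquad\dot{\widetilde P}=G_2+\frac{(m+1)\langle h^mQ\rangle}{2h^m\langle\phi\rangle}.
\end{equation}
Here $G_1,G_2$ are polynomials of degree at most two in $k$, whose coefficients are smooth functions of $(\phi,h,J)$. From \eqref{basic} and \eqref{bianchi},
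\begin{gather}
 k_3=\frac{\phi\,\langle k_2+k_3\rangle}{2\langle\phi\rangle},\label{fuchs2}\\
 \dot\phi=-k_1-k_3,\qquad\dot h=-\frac{hk_3}\phi,\qquad\dot k_4=-\frac{2k_2k_3}\phi,\qquad\dot J=-h^mQ .\label{fuchs3}
\end{gather}

We know that $k\in L^2(du)$, and that $\phi,h,k_4,J$ are continuous up to $u=0$. By \eqref{fuchs1}, $P_1$ and $\widetilde P$ are $O(|\log u|)$. By \eqref{invert} and \eqref{fuchs2}, so is $k$. The right sides of \eqref{fuchs1} are then integrable. So $P_1$ and $\widetilde P$, and hence $k$, are continuous on $[0,u_0]$. Now suppose $k\in C^i[0,u_0]$. Then \eqref{fuchs3} gives $\phi,h,k_4,J\in C^{i+1}$, and \eqref{fuchs1} gives $P_1,\widetilde P\in C^{i+1}$. By \eqref{invert} and \eqref{fuchs2}, $k\in C^{i+1}$.

Thus $\phi$ and $h$ are smooth functions of $u$, or equivalently of $f^2$, and both equal $1$ at $0$. Regard $(f,\theta)$ as polar coordinates on $\R^2$. Then
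$$
 g=df^2+f^2d\theta^2+\frac{(h/\phi)^2-1}{f^2}(f\,df)^2+h^2g_{S^q}
$$
is smooth across $f=0$. The Euler--Lagrange tensor vanishes there by continuity. The metric is complete because $h\simeq h_0$.

\emph{Step 3: decay.} On $[1,\infty)$ put $U=(a,b-1)$. By \eqref{EL1}, \eqref{EL2} and \eqref{bianchi}, $|k'|\le C(|k|+e^{-mt})$. Hence $k,k'\in L^2(e^{mt}dt)$, and so $k=O(e^{-mt/2})$. With \eqref{pointwise} this gives $U,U'=O(e^{-mt/2})$.

The part of $k$ that is linear in $U$ is $\bar k=(U_1-U_1',-U_2',-U_1,-2U_2)$. Put $\bar P_i=P_i(\bar k)$. Dividing \eqref{EL1} and \eqref{EL2} by $\rho$, and moving the nonlinear terms to the right, we get
$$
 \mathcal A(\partial_t)U:=\bigl(\bar P_1'+(m+1)\bar P_1-\bar P_3,\ \ \bar P_2'+m\bar P_2-2\bar P_4\bigr)=O(e^{-mt}).
$$
Here $\mathcal A(\lambda)$ is a matrix polynomial of degree two with leading coefficient $-B$. The operator $e^{mt}\mathcal A(\partial_t)$ is the Euler--Lagrange operator of $\int e^{mt}Q(\bar k)$, so it is formally self-adjoint. This means $\mathcal A(\lambda)^{\mathsf T}=\mathcal A(-m-\lambda)$.

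If $U$ is $e^{2t}$ times a constant vector, then $\bar k_1=\bar k_3$ and $\bar k_2=\bar k_4$. The corresponding curvature tensor is invariant under all permutations of the $q+1$ directions orthogonal to $\partial_\theta$. Counting the planes of each type gives $\bar P_3=q\bar P_1$ and $\bar P_4=\nu\bar P_2$. Since $m+3=q$ and $m+2=2\nu$, we conclude that $\mathcal A(2)=0$. Hence also $\mathcal A(-m-2)=0$, so $\mathcal A(\lambda)=-(\lambda-2)(\lambda+m+2)B$ and
$$
 (\partial_t-2)(\partial_t+m+2)U=O(e^{-mt}).
$$
The function $U'+(m+2)U$ is bounded, so integrating from infinity shows that it is $O(e^{-mt})$. A second integration gives $U,U'=O(e^{-mt})$. Thus
$$
 f=L\bigl(1+O(e^{-mt})\bigr),\qquad h=r_0e^t\bigl(1+O(e^{-mt})\bigr),\qquad k=O(e^{-mt})
$$
for some $L,r_0>0$. With $r=r_0e^t$, this is \eqref{asymptotics}.

Finally, $R$ is subharmonic by \eqref{trace}, and it tends to zero at infinity. It is not constant, because $Q\not\equiv0$. The strong maximum principle gives $R<0$.
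\end{proof}

\section{Completion of the proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma_n$ be as in Section~\ref{sec:pass}. If $\tau>0$, Propositions \ref{prop:PS} and \ref{prop:compact} give a critical point of $F$ at a level in $[c_0,C(1+\tau)]$. Proposition \ref{prop:regular} turns it into the required metric.

If $\tau=0$, let $z_j$ be the critical points just found for $\tau_j=1/j$. Their levels lie in $[c_0,2C]$ and their scalar curvatures are negative. So Proposition \ref{prop:compact} applies to a subsequence, and we conclude again by Proposition \ref{prop:regular}.
\end{proof}

For Theorem \ref{thm:rigid} we need three facts about a complete manifold of dimension $n\ge3$ with $|\Rm|=O(r^{-2-\varepsilon})$ for some $\varepsilon>0$. Balls are centred at a fixed point.
\begin{enumerate}[label=(\arabic*)]
\item There are finitely many ends \cite{Abresch}.
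\item An end $\Omega$ with $\liminf_{r\to\infty}r^{-n}\Vol(B_r\cap\Omega)>0$ is asymptotically locally Euclidean \cite{BKN}; see also \cite[Appendix~A]{ChenLi}. That is, it is identified near infinity with an exterior region in $\R^n/\Gamma$, with $\Gamma\subset O(n)$ finite, so that $|g-\delta|+|x||\partial g|=O(|x|^{-\mu})$ for some $\mu>0$. The coordinates are constructed on each end separately.
\item There are constants $C$ and $\vartheta>1$ such that for each $\lambda\ge1$ there is a smooth $\eta:M\to[0,1]$, equal to $1$ on $B_\lambda$ and supported in $B_{\vartheta\lambda}$, with $|\Delta\eta|\le C\lambda^{-2}$ \cite{BianchiSetti}. This uses only $\Ric\ge-C(1+r^2)^{-1}g$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The argument is of Pohozaev type. We test criticality in the direction
$$
 2\eta g-d\psi\otimes d\psi ,
$$
where $\eta=1$ and $d\psi=0$ on a large compact set. On each end, $\eta\in[0,1]$ passes to $0$ across one annulus, whose radius $\lambda$ may depend on the end. The form $d\psi$ is supported in these annuli. By \eqref{confvar}, the first variation is $(n-4)\int_M\eta Q\,dV$ plus one error term for each annulus.

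Suppose first that $\liminf r^{-n}\Vol(B_r\cap\Omega)=0$. On $\Omega$ take $d\psi=0$ and $\eta$ as in (3), along a sequence $\lambda\to\infty$ with $\Vol(B_{\vartheta\lambda}\cap\Omega)=o(\lambda^n)$. By \eqref{confvar} and the Bianchi identity, the error term is
$$
 -c_*\int_\Omega R\,\Delta\eta\,dV=O(\lambda^{2-n})\,O(\lambda^{-2})\,o(\lambda^n)=o(1).
$$

Otherwise $\Omega$ is as in (2). Put $s=|x|$, and fix $\chi\in C_c^\infty(1,2)$ with $\int_1^2\chi(u)^2\frac{du}{2u}=1$. Define radial functions by
$$
 \eta(s)=\int_{s/\lambda}^\infty\chi(u)^2\frac{du}{2u},\qquad\psi'(s)=\chi(s/\lambda),
 \qquad\text{so that}\quad2s\eta'+(\psi')^2=0 .
$$
Normalize the Kulkarni--Nomizu product so that $\frac12g\owedge g$ has sectional curvature one. The variation of the $(0,4)$ curvature tensor in the direction $2\eta g$ is $2\eta\Rm-g\owedge\Hess\eta$. In the direction $d\psi\otimes d\psi$ it is $\frac12\Hess\psi\owedge\Hess\psi$, by the Gauss equation for graphs in $M\times\R$. Since $|d\psi|\le C$, the error term is bounded by
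\begin{equation}\label{error}
 C\int_{\{\lambda\le s\le2\lambda\}}\bigl(|\Rm|^2+|\Rm||\mathcal T|\bigr)dV,
 \qquad\mathcal T=g\owedge\Hess\eta+\tfrac12\Hess\psi\owedge\Hess\psi .
\end{equation}
For the Euclidean metric, $\mathcal T$ is diagonal. Its values on tangential and radial planes are
$$
 \frac{2s\eta'+(\psi')^2}{s^2}=0\qquad\text{and}\qquad\frac{\bigl(2s\eta'+(\psi')^2\bigr)'}{2s}=0 .
$$
The tensor $\mathcal T$ involves only $g$ and its first derivatives, so (2) gives $|\mathcal T|\le C\lambda^{-2-\mu}$. Hence \eqref{error} is $O(\lambda^{4-n}+\lambda^{-\mu})=o(1)$.

Letting all the radii tend to infinity, we obtain $(n-4)\int_MQ\,dV=0$. So $g$ is Einstein, and it is Ricci-flat because its curvature decays. If $\sigma>0$, then $W=0$ as well.
\end{proof}

Corollary \ref{cor:cubic} follows from Theorem \ref{thm:rigid} when $n=5$ and from Theorem \ref{thm:main} when $n\ge6$.

\begin{remark}
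When $\sigma=0$, the sphere in \eqref{ansatz} can be replaced by any closed Einstein manifold $N^{n-2}$ with $\Ric_N=(n-3)g_N$, keeping the same $f$ and $h$. Indeed, the full curvature tensor enters the Euler--Lagrange equation of $\cF_{\tau,0}$ only through $R_{ikjl}R^{kl}$ \cite[Proposition~4.66]{Besse}. The Weyl tensor of $N$ does not contribute to this term, since $\Ric_g$ is a multiple of $g_N$ on $TN$. Hence every such $\R^2\times N$ carries a complete critical metric of finite positive energy.
\end{remark}

\begin{remark}
Two cases are not settled here. The constant $\sigma_n$ comes from a compactness argument, and we do not know whether finite-energy rigidity fails for $\int|\Rm|^2\,dV$, where $\sigma=(n-2)/4$. In dimension five the exponent $m$ in \eqref{path} vanishes, and finite-energy rigidity without a decay hypothesis remains open.
\end{remark}

\begin{thebibliography}{99}

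\bibitem{Abresch} U. Abresch, \emph{Lower curvature bounds, Toponogov's theorem, and bounded topology}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 651--670.

\bibitem{Anderson2001} M. T. Anderson, \emph{Extrema of curvature functionals on the space of metrics on 3-manifolds, II}, Calc. Var. Partial Differential Equations \textbf{12} (2001), 1--58.

\bibitem{BKN} S. Bando, A. Kasue and H. Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. \textbf{97} (1989), 313--349.

\bibitem{Besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{BianchiSetti} D. Bianchi and A. G. Setti, \emph{Laplacian cut-offs, porous and fast diffusion on manifolds and other applications}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No. 4.

\bibitem{CMM2023} G. Catino, P. Mastrolia and D. D. Monticelli, \emph{Rigidity of critical metrics for quadratic curvature functionals}, J. Math. Pures Appl. \textbf{171} (2023), 102--121.

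\bibitem{CMM2026} G. Catino, P. Mastrolia and D. D. Monticelli, \emph{Uniqueness of critical metrics for a quadratic curvature functional}, J. Math. Pures Appl. \textbf{211} (2026), 103883.

\bibitem{CMMexamples} G. Catino, P. Mastrolia and D. D. Monticelli, \emph{Complete critical metrics for the quadratic scalar curvature functional: examples and rigidity}, arXiv:2611.16712.

\bibitem{ChenLi} X. Chen and Y. Li, \emph{On the geometry of asymptotically flat manifolds}, Geom. Topol. \textbf{25} (2021), 2469--2572.

\bibitem{EuhPark} Y. Euh and J. H. Park, \emph{Rigidity for the quadratic Riemann curvature functional in dimensions greater than four}, arXiv:2611.24177.

\bibitem{FrolovShapiro} V. P. Frolov and I. L. Shapiro, \emph{Black holes in higher dimensional gravity theory with quadratic in curvature corrections}, arXiv:0907.1411.

\bibitem{Ghoussoub} N. Ghoussoub, \emph{Duality and Perturbation Methods in Critical Point Theory}, Cambridge Tracts in Mathematics 107, Cambridge University Press, 1993.

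\bibitem{LPPS} H. L\"u, A. Perkins, C. N. Pope and K. S. Stelle, \emph{Black holes in higher-derivative gravity}, Phys. Rev. Lett. \textbf{114} (2015), 171601.

\bibitem{Price} P. Price, \emph{A monotonicity formula for Yang--Mills fields}, Manuscripta Math. \textbf{43} (1983), 131--166.

\bibitem{Tangherlini} F. R. Tangherlini, \emph{Schwarzschild field in $n$ dimensions and the dimensionality of space problem}, Nuovo Cimento \textbf{27} (1963), 636--651.

\bibitem{Taubes} C. H. Taubes, \emph{The existence of a non-minimal solution to the $SU(2)$ Yang--Mills--Higgs equations on $\R^3$, I}, Comm. Math. Phys. \textbf{86} (1982), 257--298.

\bibitem{Zhang2026} H. Zhang, \emph{Scalar-flatness for critical metrics of the $L^2$-scalar curvature functional in dimensions $5\le n\le9$}, arXiv:2606.28897.

\end{thebibliography}

\end{document}
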